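\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Rc}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{thmA}{\sc Theorem A}
\newtheorem*{thmB}{\sc Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Seifert's bound and short brake orbits]{Seifert's bound for convex Hamiltonians away from resonance,\\ and a potential with only three short brake orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

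\begin{abstract}
Using Smith theory for the dual action functional, we prove that a smooth strictly convex reversible hypersurface in $\R^{2N}$ carries at least $N$ brake orbits, unless one of its brake orbits is both doubly degenerate and in resonance with others. No central symmetry or pinching is assumed. We also show that Seifert's bound is false for orbits of bounded period: for every $N\ge4$, an explicit polynomial potential with a nondegenerate minimum has only three such brake orbits on each low energy level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

\subsection*{Brake orbits and the conjecture of Seifert}
A \emph{brake orbit} of the system $\ddot q=-\nabla V(q)$ is a periodic motion that runs back and forth along an arc joining two points of the boundary of the potential well $\{V\le E\}$. Seifert \cite{Sei} found one such orbit in every analytic well which is a regular $N$-disk, and he conjectured that there are always $N$. A harmonic oscillator with pairwise incommensurable frequencies has exactly $N$.

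The question makes sense for any Hamiltonian which is even in the momenta. Let $N\ge2$, let $\rho(q,p)=(q,-p)$ on $\R^{2N}$, and let $L=\{p=0\}$. Throughout the paper, $\Sigma\subset\R^{2N}$ is a $C^\infty$ closed convex hypersurface with positive definite second fundamental form and with $\rho\Sigma=\Sigma$. A brake orbit of $\Sigma$ is a prime closed characteristic $\gamma$ that meets $L$, and we identify it with its image. It meets $L$ in two points. Its \emph{length} $a(\gamma)>0$ is the integral of $p\,\mathrm dq$ from one of these points to the other. The main example is $\Sigma=\{\frac12|p|^2+V(q)=E\}$, where $V''>0$ on the well; there $a(\gamma)$ is the length of the arc in the Jacobi metric $2(E-V)|\mathrm dq|^2$.

\subsection*{Earlier work}
One brake orbit exists on every reversible star-shaped hypersurface, by Rabinowitz \cite{Rab}, and Szulkin \cite{Sz} obtained $N$ under a pinching condition. Without pinching, the multiplicity results in the convex case rely on the central symmetry $\Sigma=-\Sigma$. Under this assumption Long, Zhang and Zhu \cite{LZZ} found two brake orbits, and Liu and Zhang \cite{LZ2} found $N$. The bound $N$ for nondegenerate flows without central symmetry is stated in \cite{KKK}. However, Liu and Xie \cite[Section~1.2]{LX} observe that the proof there does not account for the even iterates, which are fixed by time reversal. For closed characteristics that need not be brake orbits, \c Cineli, Ginzburg and G\"urel \cite{CGG} proved the bound $N$ on all dynamically convex hypersurfaces. Near a nondegenerate minimum of the Hamiltonian, Weinstein \cite{Wei} had found $N$ periodic orbits on each low energy level, with periods close to those of the linearized system.

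Giamb\`o, Giannoni and Piccione \cite{GGP} present a proof of Seifert's conjecture for all natural systems, by a minimax argument for orthogonal geodesic chords. That paper is our starting point, but we do not use its results. Theorem~B below conflicts with the length estimate that its argument would give (Remark~\ref{rem:GGP}), and we therefore treat the conjecture as open.

\subsection*{Statement of the results}
\begin{defin}\label{def:res}
A brake orbit $\gamma$ is \emph{resonant} if there are $k\ge2$ brake orbits $\gamma_1,\dots,\gamma_k$ and positive rational numbers $r_j$ such that $a(\gamma),a(\gamma_1),\dots,a(\gamma_k)$ are pairwise incommensurable and
\[
\frac1{a(\gamma)}=\frac{r_1}{a(\gamma_1)}+\dots+\frac{r_k}{a(\gamma_k)}.
\]
It is \emph{doubly degenerate} if at least four of the $2N-2$ eigenvalues of its linearized Poincar\'e map, counted with algebraic multiplicity, are roots of unity.
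\end{defin}

\begin{thmA}
The hypersurface $\Sigma$ carries at least $N$ brake orbits, unless one of its brake orbits is both resonant and doubly degenerate.
\end{thmA}

In particular, Seifert's bound holds in every dimension when the lengths satisfy no resonance, however degenerate the orbits may be. A resonance involves at least three orbits, so the exception can matter only for $N\ge4$. Our second result shows that in this range something does go wrong.

\begin{thmB}
Let $N\ge4$, write $q=(x_1,x_2,y)\in\R\times\R\times\R^{N-2}$, and let
\begin{equation}\label{eq:V}
V(q)=2(x_1^2+x_2^2)+\tfrac12|y|^2+x_1x_2^3-x_2|y|^4 .
\end{equation}
For every $A>\pi$ there is $E_A>0$ with the following property. If $0<E<E_A$, then the component of $\{V\le E\}$ containing the origin is a disk on which $V''>0$, and it contains exactly three brake orbits of energy $E$ and period at most $A$.
\end{thmB}

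Weinstein's theorem is sometimes quoted as providing $N$ brake orbits; see for instance the introduction of \cite{LZ2}. Theorem~B shows that all but three of his normal modes may fail to be brake orbits, in any dimension. It also shows that Seifert's conjecture cannot be proved by a method whose orbits have uniformly bounded period near a harmonic oscillator. This is so even for polynomial potentials that are convex on the well.

We do not settle Seifert's conjecture. Theorem~A assumes convexity, and it leaves one configuration open. Theorem~B says nothing about long orbits, so it is not a counterexample.

\subsection*{Outline of the proof}
Suppose that $\Sigma$ has finitely many brake orbits. Their iterates are the critical points of a quotient form of Clarke's dual functional, whose sublevels we denote by $X_t$. Time reversal acts on $X_{2t}$, and its fixed set is a copy of $X_t$. We use this to show that $X_t$ is a mod $2$ homology sphere for every regular value $t$ (Theorem~\ref{thm:sphere}). The scheme of this step comes from \cite{CGG}, where it is applied to closed orbits: it combines a Smith inequality, a bound on the lifetime of homology classes, and index recurrence in the spirit of Long and Zhu \cite{LoZ}. A closed orbit has local Euler characteristic zero, whereas a brake orbit need not, and this requires an additional argument.

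We then choose a time $T$ close to a multiple of every length. Near $T$ the dimension of the sphere $X_t$ increases by exactly $N$, and each brake orbit contributes one iterate to this increase. For closed orbits, the circle action shows that an iterate contributes at most one. For brake orbits there is no such action, and a priori an even iterate may contribute much more. The main new point is to bound this contribution. We follow an iterate through its successive halvings, and at each step we compare in equivariant cohomology the two critical points that start at the two ends of the orbit (Lemma~\ref{lem:kill}). The comparison gives the bound one when the orbit is not doubly degenerate. It also gives the bound one when $T$ can be chosen so that the orbit comes first among those near $T$, and only a resonance can prevent such a choice.

The potential \eqref{eq:V} is built around the remaining case. To first order, its short brake orbits are the critical points of an averaged function on the sphere $S^{N-1}$ of brake points. This function has only six critical points. One of them resembles a monkey saddle, and it absorbs the $N-2$ modes of the variable $y$.

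Sections~\ref{sec:prelim}--\ref{sec:jumps} contain the proof of Theorem~A. Section~\ref{sec:example} contains the proof of Theorem~B and can be read independently.

\section{Preliminaries: chords, critical groups and involutions}\label{sec:prelim}
All homology and cohomology groups have coefficients in $\F$.

\subsection{Chords}
After a translation along $L$, the origin lies inside $\Sigma$. Let $H$ be the positively $2$-homogeneous function with $\Sigma=H^{-1}(1)$. It is smooth away from the origin, $H''>0$, and $H\circ\rho=H$. We parameterize characteristics by
\[
\dot x=J\nabla H(x),\qquad J(q,p)=(p,-q).
\]
A \emph{chord of level} $c>0$ is a solution $x\colon[0,c]\to\Sigma$ with $x(0),x(c)\in L$. Its level equals $\int p\,\mathrm dq$. The full solution satisfies $x(-s)=\rho x(s)$ and is $2c$-periodic. Hence a brake orbit $\gamma$ has period $2a(\gamma)$ and gives two chords $\gamma_+^m,\gamma_-^m$ of level $m\,a(\gamma)$ for each $m\ge1$, one starting at each point of $\gamma\cap L$. Every chord is of this form. A number $t>0$ is \emph{regular} if it is not a level. If $2t$ is regular, then so is $t$.

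\begin{center}
\emph{In Sections~\ref{sec:frame}--\ref{sec:jumps} we assume that $\Sigma$ has finitely many brake orbits.}
\end{center}

\subsection{Critical groups}
Let $f$ be a $C^1$ function on a finite dimensional manifold, smooth near an isolated critical point $z$ of value $c$, index $i$ and nullity $\nu$. Its critical groups are
\[
C_*(f,z)=H_*\big(\{f<c\}\cup\{z\},\{f<c\}\big).
\]
In a Euclidean chart centered at $z$, let $\mathcal N$ be the kernel of the Hessian. For small $\zeta\in\mathcal N$ there is a unique small $w(\zeta)\in\mathcal N^\perp$ with $\nabla f(\zeta+w(\zeta))\in\mathcal N$. The \emph{reduced function} is $g(\zeta)=f(\zeta+w(\zeta))$. We use the following standard facts \cite{GM1}, \cite[Chapter~I]{Cha}.
\begin{itemize}
\item[(M1)] $C_k(f,z)\cong C_{k-i}(g,0)$. This space is finite dimensional, and it vanishes unless $i\le k\le i+\nu$. If $\nu\le1$, the total dimension is at most one.
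\item[(M2)] $C_i(f,z)\ne0$ if and only if $0$ is a local minimum of $g$. In that case the total dimension is one, and we say that $z$ is \emph{of minimal type}.
\item[(M3)] Suppose that $f^{-1}[c^-,c^+]$ is compact and contains finitely many critical points, all of value $c\in\left]c^-,c^+\right[$. Then $H_*(\{f<c^+\},\{f<c^-\})$ is the direct sum of their critical groups.
\end{itemize}

\subsection{Smith theory}
Let $\sigma$ be a linear involution of a finite dimensional vector space. Let $B\subset A$ be invariant open subsets such that $H_*(A,B)$ is finite dimensional. Write $A^\sigma,B^\sigma$ for the fixed sets and $H_\sigma^*$ for Borel cohomology, which is a module over $\F[w]$ with $\deg w=1$. The following facts are in \cite[Chapters~III and~VII]{Bre}.
\begin{itemize}
\item[(S1)] $\dim H_*(A^\sigma,B^\sigma)\le\dim H_*(A,B)$, and the two numbers have the same parity.
\item[(S2)] The restriction $H^k_\sigma(A,B)\to H^k_\sigma(A^\sigma,B^\sigma)$ is an isomorphism for large $k$.
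\item[(S3)] If $H^*(A,B)$ is one dimensional and lies in degree $e$, then $H^*_\sigma(A,B)$ is a free $\F[w]$-module on one generator of degree $e$, and its quotient by $w$ is $H^*(A,B)$.
\end{itemize}

\section{The dual variational framework}\label{sec:frame}
We adapt to chords the dual action principle of Clarke \cite{Cla} and its finite dimensional reduction by Ekeland and Hofer \cite{EH}; see also \cite{Eke}.

\subsection{The functional}
Let $\Ec$ be the Hilbert space of $2$-periodic, locally square integrable maps $u\colon\R\to\R^{2N}$ that have mean zero and satisfy $u(-s)=\rho u(s)$. Its inner product is $(u,v)=\int_0^1\langle u,v\rangle\,\mathrm ds$. By restriction, $\Ec$ is the space of those $u\in L^2([0,1],\R^{2N})$ whose $q$-component has integral zero.

Let $\Pi u\in\Ec$ be the primitive of $Ju$ with mean zero. The space $\Ec$ is the orthogonal sum of the subspaces $\Ec_k=\{e^{k\pi sJ}v:v\in L\}$, $k\in\Z\setminus\{0\}$, and $\Pi=1/(k\pi)$ on $\Ec_k$. In the expression $(u,\Pi u)$ one may replace $\Pi u$ by any primitive of $Ju$ that starts on $L$. It follows that
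\begin{equation}\label{eq:disjoint}
(u,\Pi v)=0\quad\text{if $u,v\in\Ec$ are supported in non-overlapping subintervals of $[0,1]$,}
\end{equation}
since such a primitive of $Jv$ is a constant vector of $L$ on the interval that supports $u$.

Let $H^*$ be the Legendre transform of $H$. For $t\ge0$ set
\[
\Phi_t(u)=\int_0^1H^*(u)\,\mathrm ds-\frac t2\,(u,\Pi u),\qquad X_t=\{u\in\Ec:\Phi_t(u)<0\}.
\]
The functional $\Phi_t$ is $C^1$ and positively $2$-homogeneous, and the open cones $X_t$ increase with $t$. A point $u$ is critical for $\Phi_t$ exactly when $x=\nabla H^*(u)$ solves $\dot x=tJ\nabla H(x)$. Thus the rays of nonzero critical points of $\Phi_c$ correspond bijectively to the chords of level $c$. The second variation at such a point is
\begin{equation}\label{eq:Q}
\Qc(v)=\int_0^1\langle H''(x)^{-1}v,v\rangle\,\mathrm ds-c\,(v,\Pi v),\qquad v\in\Ec .
\end{equation}
Its kernel corresponds to the solutions of the linearized equation with both ends on $L$, and it contains the radial direction. We write $i(x)$ for the index of $\Qc$ and $\nu(x)+1$ for the dimension of its kernel.

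For $k\ge1$ the isometry $I_ku(s)=u(ks)$ satisfies
\begin{equation}\label{eq:iter}
\Phi_{kt}\circ I_k=\Phi_t,\qquad \nabla\Phi_{kt}\circ I_k=I_k\circ\nabla\Phi_t,
\end{equation}
and it sends $\gamma_\pm^m$ to $\gamma_\pm^{km}$. The involution $\sigma u(s)=u(s+1)$ is time reversal. It preserves $\Phi_t$, and its fixed space is $I_2\Ec$. It exchanges $\gamma_+^m$ and $\gamma_-^m$ when $m$ is odd, and it fixes both when $m$ is even.

\subsection{Reduction to finite dimension}
Let $\kappa>0$ be a lower bound for the Hessian of $H^*$. Fix $t_*>0$ and an integer $K>t_*/(\pi\kappa)$, and put $\Ec^K=\Ec_1\oplus\dots\oplus\Ec_K$. For $t\le t_*$ the functional $\Phi_t$ is uniformly convex along $(\Ec^K)^\perp$. For $z\in\Ec^K$ let $y_t(z)$ be the minimum point of $\Phi_t(z+\cdot)$ on $(\Ec^K)^\perp$, and set
\[
\varphi_t(z)=\Phi_t\big(z+y_t(z)\big),\qquad U_t=\{z\in\Ec^K:\varphi_t(z)<0\}.
\]
The map $y_t(z)$ is continuous and $\varphi_t(z)$ is $C^1$ in $(t,z)$. The projection $X_t\to U_t$ has convex fibers and a continuous section, so it is a homotopy equivalence. It commutes with $\sigma$ and with the inclusions.

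If $z\ne0$ and $\varphi_t(z)\le0$, then $\partial_t\varphi_t(z)<0$. Hence the equation $\varphi_{\psi(z)}(z)=0$ defines a $0$-homogeneous $C^1$ function $\psi$ on $U_{t_*}$, with $U_t=\{\psi<t\}$. On the unit sphere $S$ of $\Ec^K$, its closed sublevels below $t_*$ are compact, and its critical points of value $c$ are the chords of level $c$.

The function $\psi$ is smooth near each critical point. Indeed, the corresponding $u\in\Ec$ is continuous and nowhere zero, so near $u$ the equation for $y_t(z)$ is a smooth equation in the space of continuous functions. Its linearization is a compact perturbation of an invertible multiplication operator, compressed to a subspace of finite codimension. It is therefore Fredholm of index zero, and it is injective by convexity. The implicit function theorem applies. The Hessian of $\psi|_S$ at a chord $x$ has index $i(x)$ and nullity $\nu(x)$.

We write $C_*(x)$ for the critical groups of $\psi|_S$ at $x$, and call their total dimension the \emph{rank} of $x$. They do not depend on $K$, because the projection identifies them with $H_*(X_c\cup\R_+u,X_c)$. The next lemma is the chord version of an observation of Gromoll and Meyer \cite{GM2}.

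\begin{lem}\label{lem:restrict}
If $\gamma_\pm^{km}$ is of minimal type, then so is $\gamma_\pm^m$. If these two chords have the same nullity, then their critical groups agree after a shift by the difference of their indices.
\end{lem}
\begin{proof}
Use the data $(t_*,K)$ for $\gamma_\pm^m$ and $(kt_*,kK)$ for $\gamma_\pm^{km}$, and take the affine tangent spaces of the unit spheres as charts. By \eqref{eq:iter} and the uniqueness of $y_t(z)$, we have $\psi\circ I_k=k\psi$, and $\nabla\psi$ is tangent to the image of $I_k$. Hence $I_k$ respects the kernels of the Hessians, their orthogonal complements, and the maps $w(\zeta)$. So, up to the factor $k$, the reduced function of $\gamma_\pm^m$ is the restriction of that of $\gamma_\pm^{km}$ to a linear subspace. Now apply (M1) and (M2).
\end{proof}

\subsection{Attaching one chord at a time}\label{sub:attach}
Let $x$ be a chord of level $c$, and let $c^\pm=c\pm\varepsilon$ with $\varepsilon$ small. Choose a function $\beta\colon S\to[0,1]$ that depends only on the distance from $x$, equals $1$ near $x$, and has small support. For small $\eta>0$ the function $\psi-\eta\beta$ has the same critical points as $\psi$. Let $Y_x\subset\Ec^K$ be the open cone over $\{\psi-\eta\beta<c-\eta/2\}$. Then $U_{c^-}\subset Y_x\subset U_{c^+}$, and
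\begin{equation}\label{eq:Y}
H_*(Y_x,U_{c^-})\cong C_*(x),\qquad H_*(U_{c^+},U_{c^-})=\bigoplus_{x\text{ of level }c}H_*(Y_x,U_{c^-}).
\end{equation}
If $x=\gamma_\pm^{2m}$, then $Y_x$ is $\sigma$-invariant. For even $K$, its fixed set is the image under $I_2$ of a set of the same kind for $\gamma_\pm^m$. Whenever we halve a chord repeatedly, we take $K$ divisible by a high power of two and use these compatible choices, with the same profile $\beta$ for both signs.

\subsection{The lifetime of a homology class}
For regular $t$ put
\[
h_*(t)=H_*(\Ec,X_t)=H_*(\Ec^K,U_t),\qquad D(t)=\dim h_*(t),\qquad\chi(t)=\sum_k(-1)^k\dim h_k(t).
\]
These are finite by (M3). The minimum of $\psi$ is the smallest length $a_1$ of a brake orbit. For $t<a_1$ the set $X_t$ is empty, and $h_*(t)$ is $\F$ in degree zero. Since $(X_{2t})^\sigma=I_2X_t$, fact (S1) gives
\begin{equation}\label{eq:smith}
D(2t)\ge D(t)\ge1\qquad\text{whenever $2t$ is regular.}
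\end{equation}

\begin{lem}\label{lem:life}
Let $t>2a_1$ be regular. Then $\dim h_k(t)$ is at most the sum of the numbers $\dim C_k(x)$ over the chords with level in $\left]t,t+2a_1\right[$. It is also at most the sum of the numbers $\dim C_{k-1}(x)$ over the chords with level in $\left]t-2a_1,t\right[$.
\end{lem}
\begin{proof}
By the exact sequences of triples and (M3), it suffices to show that $h_*(t)\to h_*(t+C)$ vanishes for all $t>0$ and $C>a_1$. Since $X_{t+C}$ is not empty, it is enough to show that the inclusion $X_t\subset X_{t+C}$ is null-homotopic.

For $0<\lambda\le1$ let $R_\lambda u(s)=u(s/\lambda)$ on $[0,\lambda]$, extended by zero to $[0,1]$. Then $\Phi_{t/\lambda}(R_\lambda u)=\lambda\Phi_t(u)$. So the inclusion is homotopic to $R_\lambda$ with $\lambda=t/(t+C)$. Compressing an element of $X_C$ in the same way, we find $u_0\in X_{t+C}$ supported in $[\lambda,1]$. By \eqref{eq:disjoint},
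\[
\Phi_{t+C}\big((1-r)R_\lambda u+ru_0\big)=(1-r)^2\Phi_{t+C}(R_\lambda u)+r^2\Phi_{t+C}(u_0)<0
\]
for $u\in X_t$ and $r\in[0,1]$. This contracts $R_\lambda X_t$ to $u_0$.
\end{proof}

\section{Iteration and recurrence of the index}\label{sec:index}

\subsection{The iteration formula}
Fix a brake orbit $\gamma$ of length $a$, parameterized by $x(s)$ with $x(0)\in L$, and put $A(s)=H''(x(s))$. In the original time variable, \eqref{eq:Q} becomes a positive multiple of
\begin{equation}\label{eq:Qreal}
\int\big(\langle A^{-1}v,v\rangle-\langle v,\xi\rangle\big)\,\mathrm ds,\qquad\dot\xi=Jv .
\end{equation}
For $\theta\in\left]0,1\right[$ consider \eqref{eq:Qreal} over $[0,2a]$ as a Hermitian form on the complex functions with $v(s+2a)=e^{2\pi i\theta}v(s)$, where $\xi$ satisfies the same condition. Let $\Lambda(\theta)$ be its index. Its kernel is isomorphic to the $e^{2\pi i\theta}$-eigenspace of the monodromy matrix of $\gamma$. Hence $\Lambda$ is locally constant away from the Floquet multipliers \cite[Section~I.5]{Eke}. Let $\Theta(\gamma)$ be the finite set of $\theta\in\left]0,\frac12\right[$ for which $e^{2\pi i\theta}$ is a multiplier.

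The following is a Bott-type formula of the kind established for brake orbits in \cite{LZ1}:
\begin{equation}\label{eq:bott}
i(\gamma_\pm^m)=i(\gamma^1_+)+\sum_{0<j<m/2}\Lambda(j/m)+\begin{cases}0,&m\text{ odd},\\ \iota_\pm,&m\text{ even}.\end{cases}
\end{equation}
Here $\iota_\pm$ does not depend on $m$. The same formula holds with nullities in place of indices.

To see this, decompose a symmetric $2ma$-periodic function into its components with $\theta=j/m$. These components are orthogonal for \eqref{eq:Qreal}. The component $\theta=0$ gives the first term, and $\theta=\frac12$ gives the last. The remaining conjugate pairs consist of the functions $v+\bar v$, where $v$ is $\theta$-twisted and fixed by the antilinear involution $v(s)\mapsto\rho\bar v(-s)$. This involution preserves the Hermitian form, so its real fixed space contributes $\Lambda(\theta)$.

Set $\mu(\gamma)=\int_0^{1/2}\Lambda(\theta)\,\mathrm d\theta$. By \eqref{eq:bott}, $i(\gamma_\pm^m)/m\to\mu(\gamma)$.

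\begin{lem}\label{lem:ineq}
For every brake orbit the following hold.
\begin{itemize}
\item[(a)] $i(\gamma_\pm^m)$ and $i(\gamma_\pm^m)+\nu(\gamma_\pm^m)$ are nondecreasing in $m$.
\item[(b)] $m\mu-N\le i(\gamma_\pm^m)$ and $i(\gamma_\pm^m)+\nu(\gamma_\pm^m)\le m\mu-1$.
\item[(c)] $\Lambda(0^+)\ge N+1$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows by extending test functions by zero.

For (b), cut $[0,kma]$ into $k$ intervals of length $ma$. The functions whose $q$-component has integral zero on each interval form a subspace of codimension $(k-1)N$. By \eqref{eq:disjoint}, the form splits on this subspace into $k$ forms, each with the index and nullity of $\gamma_\pm^m$. Therefore
\[
k\big(i(\gamma_\pm^m)+\nu(\gamma_\pm^m)+1\big)\le i(\gamma_\pm^{km})+N,\qquad i(\gamma_\pm^{km})\le k\,i(\gamma_\pm^m)+(k-1)N,
\]
where we used $\nu+1\le N$. Divide by $k$ and let $k\to\infty$.

For (c), note that $x$ and $\dot x$ are periodic solutions of $\dot\eta=JA\eta$. Let $\eta$ lie in their complex span, and let $b\in\mathbb C^{2N}$. Put $\varepsilon=\pi\theta/a$ and $G=-iJ$. Take $\xi=e^{i\varepsilon s}(\eta+b)$, so that $v=e^{i\varepsilon s}\big(A\eta+\varepsilon G(\eta+b)\big)$. Since $\int_0^{2a}A\eta\,\mathrm ds=0$, the value of \eqref{eq:Qreal} is
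\[
\int_0^{2a}\big\langle\eta+\varepsilon A^{-1}G(\eta+b),\,\varepsilon G(\eta+b)-Ab\big\rangle\,\mathrm ds
=\varepsilon\int_0^{2a}\big(\langle G\eta,\eta\rangle-\langle Gb,b\rangle\big)\,\mathrm ds+O(\varepsilon^2).
\]
The form $\langle Gb,b\rangle$ has signature $(N,N)$. The form $\langle G\eta,\eta\rangle$ is independent of $s$ and has signature $(1,1)$, because $\langle Jx,\dot x\rangle=2$. So there are $N+1$ negative directions for small $\theta>0$.
\end{proof}

Fix an even integer $M$ such that $M\theta\in\Z$ for all rational $\theta\in\Theta(\gamma)$ and all brake orbits $\gamma$.

\begin{lem}\label{lem:period}
For each $\gamma$ and each sign, the critical groups of $\gamma_\pm^m$, shifted down by $i(\gamma_\pm^m)$, depend only on $\gcd(m,M)$. In particular, the ranks of all chords are uniformly bounded. If $\gamma$ is not doubly degenerate, then $\nu(\gamma_\pm^m)\le1$ for all $m$.
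\end{lem}
\begin{proof}
By the formula for the nullity, $\nu(\gamma_\pm^m)=\nu(\gamma_\pm^{\gcd(m,M)})$, and Lemma~\ref{lem:restrict} applies.

For the last claim, let $W$ be the sum of the generalized eigenspaces of the monodromy matrix that belong to roots of unity. It is a symplectic subspace. It has dimension at most four, including the two trivial multipliers. A linearized solution with both ends on $L$ is $2ma$-periodic, so its initial value lies in the isotropic subspace $L\cap W$. Hence $\nu+1\le2$.
\end{proof}

\subsection{Recurrence}
For $T>0$ put
\[
\|T\|=\max\big\{\dist\big(\theta T/a(\gamma),\,4M\Z\big):\ \gamma\text{ a brake orbit},\ \theta\in\Theta(\gamma)\cup\{1\}\big\}.
\]
Then $\|T+T'\|\le\|T\|+\|T'\|$. For each $\eta>0$ the set $\{\|T\|<\eta\}$ is relatively dense, that is, it meets every sufficiently long interval. For small $\|T\|$, let $m(\gamma)$ be the multiple of $4M$ nearest to $T/a(\gamma)$. The next lemma is a version of the common index jump of \cite{LoZ,LZ1}.

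\begin{lem}\label{lem:rec}
Given $\ell_0\ge1$, suppose that $\|T\|$ is small enough and $T\ge\max_\gamma a(\gamma)$. Then for each $\gamma$ there is an even integer $d=d(\gamma)=T\mu(\gamma)/a(\gamma)+O(\|T\|)$ such that, with $m=m(\gamma)$:
\begin{itemize}
\item[(a)] $i(\gamma_\pm^{m+\ell})=d+i(\gamma_\pm^\ell)$ for $1\le\ell\le\ell_0$;
\item[(b)] $i(\gamma_\pm^{m-1})\le d+i(\gamma_\pm^1)-N-1$;
\item[(c)] $d-N\le i(\gamma_\pm^m)$ and $i(\gamma_\pm^m)+\nu(\gamma_\pm^m)\le d-1$.
\end{itemize}
\end{lem}
\begin{proof}
For $\theta\in\Theta(\gamma)$ put $b_\theta=\Lambda(\theta^+)-\Lambda(\theta^-)$ and $b'_\theta=\Lambda(\theta)-\Lambda(\theta^-)$. Let $n_\theta(k)$ be the number of integers in $\left]k\theta,k/2\right[$. Then
\[
\sum_{0<j<k/2}\Lambda(j/k)=\Lambda(0^+)\,n_0(k)+\sum_{\theta\in\Theta(\gamma)}b_\theta\,n_\theta(k)+\sum_{\theta\in\Theta(\gamma),\ k\theta\in\Z}b'_\theta .
\]
Let $k_\theta$ be the multiple of $4M$ nearest to $m\theta$. We have $m\theta=k_\theta+O(\|T\|)$, and $m\theta=k_\theta$ when $\theta$ is rational. Put $k_0=0$ and
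\[
d=\Lambda(0^+)\,\frac m2+\sum_\theta b_\theta\Big(\frac m2-k_\theta\Big).
\]
This is an even integer, and $d=m\mu+O(\|T\|)$. So (c) follows from Lemma~\ref{lem:ineq}(b).

For $\theta\in\Theta(\gamma)\cup\{0\}$ and $\ell\le\ell_0$ we have $n_\theta(m+\ell)=n_\theta(\ell)+m/2-k_\theta$. Moreover, $(m+\ell)\theta$ is an integer if and only if $\ell\theta$ is. This gives (a).

Finally, $k_\theta-1<(m-1)\theta<k_\theta$ for $\theta\in\Theta(\gamma)$. So $n_\theta(m-1)=m/2-k_\theta$, while $n_0(m-1)=m/2-1$. Thus $i(\gamma_\pm^{m-1})=d+i(\gamma_\pm^1)-\Lambda(0^+)$, and (b) follows from Lemma~\ref{lem:ineq}(c).
\end{proof}

We call $\mu(\gamma)/a(\gamma)$ the \emph{slope} of $\gamma$. Put $\delta=a_1/4$. Fix $T_0$ large and $\eta_0$ small, and for $\eta\le\eta_0$ let
\[
\Rc(\eta)=\{T\ge T_0:\|T\|<\eta\}.
\]
We choose these constants so that every $T\in\Rc(\eta_0)$ has the following properties.
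\begin{itemize}
\item[(R1)] Lemma~\ref{lem:rec} holds with $\ell_0=1$, and orbits of equal slope have equal $d(\gamma)$.
\item[(R2)] $|m(\gamma)a(\gamma)-T|<\delta/2$ for all $\gamma$. The last level below $T-\delta$ is of the form $(m(\gamma)-1)a(\gamma)$ with $a(\gamma)=a_1$.
\item[(R3)] Suppose that two chords have levels within $3a_1$ of $T$, and have nonzero critical groups in degrees that differ by at most one. Then their brake orbits have the same slope.
\end{itemize}
Property (R3) holds for large $T_0$ because, by Lemma~\ref{lem:ineq}(b), the critical groups of $\gamma_\pm^m$ lie in degrees within $N$ of $m\mu(\gamma)$. By (R2), the numbers $T\pm\delta$ are regular, and the only levels between them are the $m(\gamma)a(\gamma)$.

\section{The sublevels are homology spheres}\label{sec:sphere}

\begin{lem}\label{lem:top}
Let $T\in\Rc(\eta_0)$ and suppose that $h_k(T+\delta)\ne0$. Then $k=d(\gamma)$ for a brake orbit $\gamma$ that has a chord of nonzero rank with level within $3a_1$ of $T$. Consequently $D(T+\delta)=\chi(T+\delta)$, and this number is bounded independently of $T$.
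\end{lem}
\begin{proof}
By Lemma~\ref{lem:life} there are chords $\gamma_\pm^{j}$ and $\tilde\gamma_\pm^{l}$, with levels within $3a_1$ of $T$, such that
\[
j>m(\gamma),\quad C_k(\gamma_\pm^{j})\ne0,\qquad l\le m(\tilde\gamma),\quad C_{k-1}(\tilde\gamma_\pm^{l})\ne0 .
\]
Lemma~\ref{lem:ineq}(a) and Lemma~\ref{lem:rec} give $k\ge d(\gamma)$ and $k-1\le d(\tilde\gamma)-1$. By (R3) and (R1), $d(\gamma)=d(\tilde\gamma)$. So $k=d(\gamma)$, which is even. The uniform bound follows from Lemmas~\ref{lem:life} and~\ref{lem:period}.
\end{proof}

\begin{teo}\label{thm:sphere}
$D(t)=1$ for every regular $t$.
\end{teo}
\begin{proof}
For $T\in\Rc(\eta_0)$ put $e(T)=D(T+\delta)-1=\chi(T+\delta)-\chi(\delta)$. This is a bounded nonnegative function.

Fix $T_1\in\Rc(\eta_0/2)$, and let $T_2\ge T_0$ have $\|T_2\|$ small enough in terms of $T_1$. Write $m(\gamma)$ for the integers associated with $T_2$. The chords with level in $\left]T_2+\delta,T_2+T_1+\delta\right[$ are then exactly the $\gamma_\pm^{m(\gamma)+\ell}$ with $\delta<\ell a(\gamma)<T_1+\delta$. By Lemmas~\ref{lem:period} and~\ref{lem:rec}(a), their critical groups are those of $\gamma_\pm^\ell$, shifted by an even number. Additivity of the Euler characteristic gives
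\begin{equation}\label{eq:add}
e(T_1+T_2)=e(T_1)+e(T_2).
\end{equation}

Suppose now that $D\ge2$ at some regular value, and hence on an open interval $I$ of regular values. By \eqref{eq:smith}, $D\ge2$ at every regular point of $2^kI$. These intervals become arbitrarily long, so every set $\Rc(\eta)$ contains some $T$ with $e(T)\ge1$. Applying \eqref{eq:add} repeatedly, we find elements of $\Rc(\eta_0/2)$ at which $e$ is arbitrarily large. This is a contradiction.
\end{proof}

For regular $t$, let $n(t)$ be the degree in which $h_*(t)$ is nonzero. Thus $X_t$ is a mod $2$ homology sphere of dimension $n(t)-1$.

\section{Jumps of the dimension and proof of Theorem A}\label{sec:jumps}

\subsection{Crossing one level}
A level is \emph{visible} if it carries a chord of nonzero rank. The \emph{jump} at a level $c$ is $n(c^+)-n(c^-)$. It is zero if $c$ is not visible.

\begin{lem}\label{lem:level}
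Let $c$ be a visible level.
\begin{itemize}
\item[(a)] The sum of the critical groups at level $c$ has a basis of two elements, of degrees $n(c^-)$ and $n(c^+)-1$. It maps onto $h_*(c^-)$.
\item[(b)] All of this homology comes from the chords $\gamma_+^m,\gamma_-^m$ of a single brake orbit. Either one of them has rank two, or both have rank one. In the second case we say that $c$ is \emph{split}.
\item[(c)] If $c$ is split and $m$ is even, then $c/2$ is split, with chords $\gamma_\pm^{m/2}$.
\end{itemize}
\end{lem}
\begin{proof}
The map $h_*(c^-)\to h_*(c^+)$ is a map between one dimensional spaces. It is not an isomorphism, because $H_*(U_{c^+},U_{c^-})\ne0$. So it vanishes, and (a) follows from the exact sequence of the triple.

For odd $m$, the chords $\gamma_+^m$ and $\gamma_-^m$ have the same rank, since $\sigma$ exchanges them. By (S1), applied to the first pair in \eqref{eq:Y}, the ranks of $\gamma_\pm^{2m}$ and $\gamma_\pm^m$ have the same parity. Hence the ranks of $\gamma_+^m$ and $\gamma_-^m$ have the same parity for every $m$. Together with (a), this gives (b) and (c).
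\end{proof}

We say that a chord $x$ of level $c$ \emph{kills} if the map $H_*(Y_x,U_{c^-})\to h_*(c^-)$ is nonzero. At a visible level at least one chord kills. A chord of rank one kills if and only if $H_*(\Ec^K,Y_x)=0$. At a split level let $d_\pm(m)$ be the degree of $C_*(\gamma_\pm^m)$. If $\gamma_+^m$ kills, then $d_+(m)=n(c^-)$, and by Lemma~\ref{lem:level}(a)
\begin{equation}\label{eq:jump}
n(c^+)-n(c^-)=d_-(m)-d_+(m)+1 .
\end{equation}
The same holds with the signs exchanged. In particular, the jump is $1$ if $d_+(m)=d_-(m)$.

\begin{lem}\label{lem:kill}
Let $c=m\,a(\gamma)$ be a split level, with chords $\gamma_\pm^m$.
\begin{itemize}
\item[(a)] If $m$ is odd, then both chords kill.
\item[(b)] If $m$ is even and $\gamma_\pm^m$ kills, then $\gamma_\pm^{m/2}$ kills.
\item[(c)] If $m$ is even and $\gamma_\pm^{m/2}$ kills, then $d_\pm(m)\le n(c^-)$. Equality holds if and only if $\gamma_\pm^m$ kills.
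\end{itemize}
\end{lem}
\begin{proof}
Part (a) holds because $\sigma$ exchanges the two chords and one of them kills.

Let $m$ be even and let $Y=Y_{\gamma_\pm^m}$. The fixed pair of $(\Ec^K,Y)$ is the corresponding pair for $\gamma_\pm^{m/2}$. So (b) follows from (S1).

In (c) this fixed pair is acyclic. By (S2), $H_\sigma^k(\Ec^K,Y)=0$ for large $k$. Hence the $\F[w]$-linear restriction map
\[
H^*_\sigma(\Ec^K,U_{c^-})\longrightarrow H^*_\sigma(Y,U_{c^-})
\]
is an isomorphism in high degrees. By (S3), the source and the target are free of rank one, with generators in degrees $n(c^-)$ and $d_\pm(m)$ respectively. The first generator has nonzero image, so $n(c^-)\ge d_\pm(m)$. If equality holds, the map is an isomorphism. It remains one modulo $w$, so $\gamma_\pm^m$ kills. The converse was noted above.
\end{proof}

\subsection{The total jump near a recurrence time}
Call a brake orbit $\gamma$ \emph{essential} if $\gamma_+^M$ or $\gamma_-^M$ has nonzero rank. By Lemma~\ref{lem:period}, the same then holds for every multiple of $M$. By Lemma~\ref{lem:level}(b), the lengths of the essential orbits are pairwise incommensurable.

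Let $T\in\Rc(\eta_0)$. The visible levels between $T-\delta$ and $T+\delta$ are the distinct numbers $m(\gamma)a(\gamma)$ with $\gamma$ essential. For an essential orbit let $w_T(\gamma)$ be the jump at $m(\gamma)a(\gamma)$, and for the other orbits put $w_T(\gamma)=0$.

\begin{prop}\label{prop:window}
For $T\in\Rc(\eta_0)$, all essential orbits have the same $d(\gamma)=d$, and
\[
n(T-\delta)=d-N,\qquad n(T+\delta)=d .
\]
In particular $\sum_\gamma w_T(\gamma)=N$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:level}(a), two consecutive visible levels carry classes whose degrees differ by one. By (R3), all orbits that give a visible level within $3a_1$ of $T$ therefore have the same slope, and hence the same $d$. Lemma~\ref{lem:top} gives $n(T+\delta)=d$.

Let $\gamma_1$ be an orbit of length $a_1$. Its two chords of level $a_1$ are minima of $\psi$, so they have index zero and are of minimal type. By Lemma~\ref{lem:level}(b), no other orbit has length $a_1$. Put $m=m(\gamma_1)$. Since $\gcd(m-1,M)=1$, Lemma~\ref{lem:period} shows that both chords $(\gamma_1)_\pm^{m-1}$ are of minimal type. By Lemma~\ref{lem:rec}(b), their critical groups lie in a degree at most $d-N-1$. By (R2), their level is the last one below $T-\delta$. Hence $n(T-\delta)\le d-N$.

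In particular there is a visible level between $T-\delta$ and $T+\delta$. The first such level carries a class of degree $n(T-\delta)$, and this degree is at least $d-N$ by Lemma~\ref{lem:rec}(c).
\end{proof}

\subsection{Orbits that are not resonant}
\begin{lem}\label{lem:first}
Let $\gamma$ be essential and not resonant. Then there is $T\in\Rc(\eta_0)$ such that $m(\gamma)a(\gamma)=T$ and $m(\gamma')a(\gamma')>T$ for every other essential orbit $\gamma'$.
\end{lem}
\begin{proof}
Let $\omega$ be the vector with components $\theta\,a(\gamma)/a(\gamma')$, where $\gamma'$ runs over all brake orbits and $\theta\in\Theta(\gamma')\cup\{1\}$. Let $G$ be the closure of $\{k\omega:k\in\Z\}$ in the corresponding standard torus, and let $\mathfrak g$ be its Lie algebra. Project $\mathfrak g$ to the coordinates with $\theta=1$ and $\gamma'\ne\gamma$ essential. By Kronecker's theorem, the image is the orthogonal complement of the subspace $W$ spanned by the rational vectors $(r_{\gamma'})$ with
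\[
\sum r_{\gamma'}\,a(\gamma)/a(\gamma')\in\Q .
\]

The subspace $W$ contains no nonzero vector with nonnegative coordinates. Otherwise it would contain a rational one. Since essential orbits have pairwise incommensurable lengths, this vector would have at least two nonzero coordinates, and $\gamma$ would be resonant.

By Gordan's theorem of the alternative, $W^\perp$ then contains a vector whose coordinates are all negative. Lift it to $v\in\mathfrak g$. For small $\varepsilon>0$, the point $\varepsilon v\in G$ is a limit of points $k\omega$ with $k\to+\infty$. For such $k$ take $T=4Mk\,a(\gamma)$. Then $\|T\|$ is small, and $T/a(\gamma')$ lies slightly below a multiple of $4M$ for each essential $\gamma'\ne\gamma$.
\end{proof}

\begin{prop}\label{prop:nonres}
If $\gamma$ is essential and not resonant, then $w_T(\gamma)=1$ for all $T\in\Rc(\eta_0)$.
\end{prop}
\begin{proof}
First take $T$ as in Lemma~\ref{lem:first}, and put $m=m(\gamma)$. Then $T$ is the first visible level above $T-\delta$. One of its chords kills, say $\gamma_+^m$. By Proposition~\ref{prop:window}, $C_{d-N}(\gamma_+^m)\ne0$. By Lemma~\ref{lem:rec}(c), it follows that
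\[
i(\gamma_+^m)=d-N\le i(\gamma_-^m),
\]
and that $\gamma_+^m$ is of minimal type. So the level is split, and $\iota_+\le\iota_-$ in \eqref{eq:bott}.

Consider the integers $m'=m/2^j$. All the levels $m'a(\gamma)$ are split, by Lemma~\ref{lem:level}(c). Each $\gamma_+^{m'}$ kills, by Lemma~\ref{lem:kill}(b), and is of minimal type, by Lemma~\ref{lem:restrict}. Hence
\begin{equation}\label{eq:order}
d_+(m')=i(\gamma_+^{m'})\le i(\gamma_-^{m'})\le d_-(m').
\end{equation}
We claim that each $\gamma_-^{m'}$ kills too. For odd $m'$ this is Lemma~\ref{lem:kill}(a). If $m'$ is even and $\gamma_-^{m'/2}$ kills, then Lemma~\ref{lem:kill}(c) gives $d_-(m')\le d_+(m')$. By \eqref{eq:order} equality holds, and so $\gamma_-^{m'}$ kills. The claim follows by induction, and therefore $d_+(m)=d_-(m)$.

By Lemma~\ref{lem:period} and \eqref{eq:bott}, the ranks of $\gamma_\pm^m$ and the difference $d_+(m)-d_-(m)$ are the same for all multiples $m$ of $M$. So \eqref{eq:jump} gives $w_T(\gamma)=1$ for every $T$.
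\end{proof}

\subsection{Orbits that are not doubly degenerate}
\begin{prop}\label{prop:nondeg}
If $\gamma$ is not doubly degenerate, then $w_T(\gamma)\le1$ for all $T\in\Rc(\eta_0)$.
\end{prop}
\begin{proof}
We may assume that $\gamma$ is essential. Put $m=m(\gamma)$. All iterates of $\gamma$ have nullity at most one, and hence rank at most one. So the levels $m'a(\gamma)$, $m'=m/2^j$, are split. Say that $\gamma_+^m$ kills; then every $\gamma_+^{m'}$ kills. If $\gamma_-^m$ kills too, then $w_T(\gamma)=1$.

Otherwise, let $m'$ be the smallest of these integers for which $\gamma_-^{m'}$ does not kill. By Lemma~\ref{lem:kill}, $m'$ is even and $d_-(m')\le d_+(m')-1$. Write $d_\pm(k)=i(\gamma_\pm^k)+e_\pm(k)$ for $k=m,m'$, so that $e_\pm(k)\in\{0,1\}$. By \eqref{eq:bott}, the difference $i(\gamma_-^k)-i(\gamma_+^k)$ is the same for $k=m$ and $k=m'$. Clearly $e_-(m)\le e_-(m')+1$. Also $e_+(m)\ge e_+(m')$, because $\gamma_+^{m'}$ is of minimal type whenever $\gamma_+^m$ is. Hence
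\[
d_-(m)-d_+(m)\le d_-(m')-d_+(m')+1\le0,
\]
and \eqref{eq:jump} gives $w_T(\gamma)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that there are finitely many brake orbits. Fix $T\in\Rc(\eta_0)$. If no brake orbit is both resonant and doubly degenerate, then $w_T(\gamma)\le1$ for every $\gamma$, by Propositions~\ref{prop:nonres} and~\ref{prop:nondeg}. These numbers add up to $N$, by Proposition~\ref{prop:window}. So there are at least $N$ brake orbits.
\end{proof}

\begin{rem}
The proof gives an exact count. If there are finitely many brake orbits and none is resonant, then exactly $N$ of them are essential.
\end{rem}

\section{A potential with three short brake orbits: proof of Theorem B}\label{sec:example}
The origin is a nondegenerate minimum of \eqref{eq:V}. So for small $E$ the well is a disk on which $V''>0$. Put $\varepsilon=\sqrt E$ and replace $q$ by $\varepsilon q$. The energy becomes $1$, and the equations of motion become
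\begin{align}
\ddot x_1+4x_1&=-\varepsilon^2x_2^3,\label{eq:x1}\\
\ddot x_2+4x_2&=-3\varepsilon^2x_1x_2^2+\varepsilon^3|y|^4,\label{eq:x2}\\
\ddot y+y&=4\varepsilon^3x_2|y|^2y.\label{eq:y}
\end{align}
The oscillation along the $x_1$-axis is a brake orbit of period $\pi$ for every $\varepsilon$.

\subsection{Sequences of short brake orbits}
Consider a sequence $\varepsilon\to0$ and corresponding solutions of energy $1$ whose velocity vanishes at the times $0$ and $\tau$, where $0<\tau\le A/2$. The acceleration at the boundary of the well is bounded away from zero, and hence so is $\tau$. After passing to a subsequence, the solutions converge in $C^1$ to a solution of the linear system, and $\tau\to m\pi/2$ for some integer $m\ge1$. Put
\[
\lambda=\frac{m\pi}{2\tau}\to1,\qquad c(t)=\cos2\lambda t,\qquad\alpha_j=x_j(0),\qquad b=|y(0)| .
\]
We write $\langle f\rangle$ for the mean and $\|f\|$ for the maximum norm on $[0,\tau]$. All error terms are uniform on this interval. We use two elementary facts. If $\dot f(0)=\dot f(\tau)=0$, then
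\begin{equation}\label{eq:test}
\big\langle(\ddot f+4f)\,c\big\rangle=4(1-\lambda^2)\langle fc\rangle .
\end{equation}
Also, by variation of constants,
\begin{equation}\label{eq:shape}
\dot f(0)=0\ \text{ and }\ \ddot f+4f=o(\|f\|)\quad\Longrightarrow\quad f=f(0)\big(c+o(1)\big).
\end{equation}

\begin{lem}\label{lem:plane}
For small $\varepsilon$, the solution has $y\equiv0$.
\end{lem}
\begin{proof}
Suppose that $b\ne0$ along a subsequence. Regard \eqref{eq:y} as a linear equation for $y$. It gives $y=y(0)\,\eta$, where $\eta$ is a scalar function that converges in $C^1$ to $\cos t$. Since $\dot\eta(\tau)=0$, the integer $m$ is even. Multiplying the equation for $\eta$ by $\cos\lambda t$ and averaging, we get
\begin{equation}\label{eq:lam}
(1-\lambda^2)\langle\eta\cos\lambda t\rangle=4\varepsilon^3b^2\langle x_2\eta^3\cos\lambda t\rangle .
\end{equation}
In particular $1-\lambda^2=O(\varepsilon^3b^2\|x_2\|)$. Apply \eqref{eq:test} to \eqref{eq:x2}. The mean of $\cos^4t\cos2t$ is $\frac14$, so
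\begin{equation}\label{eq:balance}
\varepsilon b^4\big(\tfrac14+o(1)\big)=3\langle x_1x_2^2c\rangle+O\big(\varepsilon b^2\|x_2\|^2\big).
\end{equation}
Thus $x_2\not\equiv0$ and $\varepsilon b^4=O(\|x_2\|^2)$. The right hand side of \eqref{eq:x2} is then $o(\|x_2\|)$. By \eqref{eq:shape}, $x_2=\alpha_2(c+o(1))$ with $\alpha_2\ne0$.

Now \eqref{eq:lam} becomes $1-\lambda^2=\varepsilon^3b^2\alpha_2(2+o(1))$. Apply \eqref{eq:test} to \eqref{eq:x1}. Since $\langle c^4\rangle=\frac38$, we obtain
\begin{equation}\label{eq:sign}
\alpha_2^2=-\big(\tfrac{64}3+o(1)\big)\,\varepsilon b^2\langle x_1c\rangle .
\end{equation}
Hence $\langle x_1c\rangle<0$ and $\alpha_2^2=O(\|x_1\|)$. The right hand side of \eqref{eq:x1} is therefore $o(\|x_1\|)$. So $x_1=\alpha_1(c+o(1))$, and $\alpha_1<0$.

We return to \eqref{eq:balance}. The first term on the right equals $3\alpha_1\alpha_2^2(\frac38+o(1))$, which is negative. The second is $O(\varepsilon^2b^4)$, by \eqref{eq:sign}. The left hand side is positive and of order $\varepsilon b^4$. This is a contradiction.
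\end{proof}

\begin{lem}\label{lem:angle}
If the solutions are not contained in the $x_1$-axis, then $3\alpha_1^2-\alpha_2^2\to0$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:plane}, $y\equiv0$, and hence $\alpha_2\ne0$. We have $x_2=\alpha_2(c+o(1))$ by \eqref{eq:shape}, and $x_1=\alpha_1c+o(1)$. Applying \eqref{eq:test} to \eqref{eq:x2} and to \eqref{eq:x1} gives
\[
2(1-\lambda^2)=-\varepsilon^2\alpha_2\big(\tfrac98\alpha_1+o(1)\big),\qquad
2(1-\lambda^2)\big(\alpha_1+o(1)\big)=-\varepsilon^2\alpha_2^3\big(\tfrac38+o(1)\big).
\]
Substitute the first relation in the second and divide by $\varepsilon^2\alpha_2$.
\end{proof}

\subsection{Conclusion of the proof}
We work in the invariant plane $y=0$. Put $W(x)=x_1x_2^3$. Parameterize the boundary $2|\alpha|^2+\varepsilon^2W(\alpha)=1$ of the planar well by the polar angle $\phi$. The solution that starts from rest at $\alpha$ satisfies
\[
\dot x(\tau)=-2\alpha\sin2\tau-\varepsilon^2\int_0^\tau\cos2(\tau-s)\,\nabla W\big(x(s)\big)\,\mathrm ds .
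\]
Fix $m\ge1$. For small $\varepsilon$, the component of $\dot x(\tau)$ along $\alpha$ has a unique zero $\tau=\tau_m(\phi,\varepsilon)$ near $m\pi/2$, and this zero depends smoothly on $(\phi,\varepsilon)$.

At $\tau=\tau_m$, the component orthogonal to $\alpha$, divided by $\varepsilon^2$, extends smoothly to $\varepsilon=0$. There $x(s)=\alpha\cos2s$, and the integral above equals $(-1)^m\frac{3m\pi}{16}\nabla W(\alpha)$. So at $\varepsilon=0$ this function is a nonzero constant multiple of
\[
\frac{\mathrm d}{\mathrm d\phi}\big(\cos\phi\sin^3\phi\big)=\sin^2\phi\,\big(3\cos^2\phi-\sin^2\phi\big).
\]
The four zeros with $\tan^2\phi=3$ are simple. By the implicit function theorem, near each of them there is exactly one solution with $\dot x(\tau)=0$ and $\tau$ close to $m\pi/2$.

For $m=1$ these four solutions end near $-\alpha$. They form two brake orbits, each traversed in both directions, whose periods tend to $\pi$. By uniqueness, the solutions for larger $m$ are their iterates. Together with the $x_1$-axis, we have found three brake orbits of period at most $A$.

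If there were a fourth along a sequence $\varepsilon\to0$, Lemmas~\ref{lem:plane} and~\ref{lem:angle} would place it, after passing to a subsequence, in the plane $y=0$ and near one of these four zeros. This contradicts uniqueness, and Theorem~B is proved.\qed

\begin{rem}
The example displays both features of the exception in Theorem~A. Along the $x_1$-axis the linearized equations are $\ddot x_2+4x_2=0$ and $\ddot y+y=0$. So all multipliers of this orbit $\gamma_0$ are $\pm1$, and it is doubly degenerate. The means of $W$ along the other two orbits $\gamma_1,\gamma_2$ are opposite in the limit $E\to0$. Hence the relation $1/a(\gamma_1)+1/a(\gamma_2)=2/a(\gamma_0)$ holds to first order in the perturbation. We do not know whether a smooth hypersurface with finitely many brake orbits can have an orbit with $w_T(\gamma)\ge2$. If it cannot, then Seifert's bound holds for every $\Sigma$.
\end{rem}

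\begin{rem}\label{rem:GGP}
Theorem~B also holds with a bound on the length instead of the period. Return to the original variables, and consider a brake orbit of half period $\tau$. Then $a(\gamma)=\int_0^\tau|\dot q|^2\,\mathrm dt=\int_0^\tau\langle q,\nabla V\rangle\,\mathrm dt$, and $\langle q,\nabla V\rangle\ge V$ near the origin. So $E\tau\le\frac32a(\gamma)$. Hence, for any fixed $C$ and small $E$, at most three brake orbits have length below $CE$.

The minimax argument of \cite{GGP} deforms a fixed compact family of chords. It would produce its $N$ orbits below a length bound that is set by this family, and for the present wells that bound is $O(E)$. As far as we can see, the argument uses the finiteness of the set of brake orbits only below this bound. It then cannot be correct as written when $N\ge4$.
\end{rem}

\end{document}
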